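# Short proofs of positive geodesic distance and of the geodesic equation for weighted Sobolev metrics on shape space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Harms and Michor proved two general theorems on volume-weighted Sobolev metrics: three criteria for positive geodesic distance between embedded shapes, and a formula for the geodesic equation. We give short, self-contained proofs of both, in every dimension and codimension and without assuming orientability. Two of the distance criteria follow by differentiating the integral of one squared bump function. The third follows from a bump function and a parity count. The geodesic equation is obtained without integrating by parts on the shape.

## 1. Statements

Let $M$ be a closed manifold of dimension $m\ge1$, and let $(N,\langle\cdot,\cdot\rangle)$ be a Riemannian manifold of dimension $n$. An immersion $f:M\to N$ has an induced metric $g$, a volume density $\mu$, a total volume $V=\int_M\mu$, and a mean curvature vector $\kappa=\operatorname{Tr}^g(S)$.

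Tangent vectors to $\operatorname{Imm}(M,N)$ at $f$ are vector fields $h$ along $f$. We write $h^\perp$ for the normal part, $\|h\|$ for the $L^2(\mu)$ norm, and $D_h$ for the derivative with respect to $f$ in the direction $h$. Covariant derivatives are induced by the Levi-Civita connection of $N$.

The metrics of [1] are
$$
G_f(h,k)=\int_M\langle P_fh,k\rangle\,\mu,\qquad P=\sum_{i=0}^p\Phi_i(V)\,P_i .
$$
Here the $\Phi_i$ are smooth positive functions, and the $P_i$ are smooth $\operatorname{Diff}(M)$-equivariant operator fields. Each $P_f$ is elliptic, symmetric and positive, hence invertible on smooth fields by the Fredholm alternative. The metric $G$ is $\operatorname{Diff}(M)$-invariant.

On the shape space $\operatorname{Imm}(M,N)/\operatorname{Diff}(M)$, length is measured with the quotient norm:
$$
\|h\|_*=\inf_{X\in\mathfrak X(M)}\|h+Tf.X\|_G,\qquad \operatorname{Len}(f)=\int_0^1\|\partial_tf\|_*\,dt .
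$$
Let $\operatorname{dist}(f_0,f_1)$ be the infimum of $\operatorname{Len}$ over smooth paths of immersions joining the orbits of $f_0$ and $f_1$. Allowing only embeddings, or using $\|\cdot\|_G$ in place of $\|\cdot\|_*$, can only increase it. So our lower bounds cover those definitions too.

**Theorem A** ([1, Theorem 2.6]). *Suppose that, for constants $C,A>0$, one of the following holds for all $f$ and $h$:*

- *(a)* $\ \|h\|_G^2\ge C^2\big(\|h\|^2+\|\nabla h\|^2\big)$;
- *(b)* $\ \|h\|_G^2\ge C^2\,V\,\|h\|^2$;
- *(c)* $\ \|h\|_G^2\ge C^2\big(\|h\|^2+A\,\|\,|\kappa|h\|^2\big)$.

*Then $\operatorname{dist}(f_0,f_1)>0$ for any two embeddings with different images. That is, geodesic distance separates the points of $B_e=\operatorname{Emb}(M,N)/\operatorname{Diff}(M)$.*

For the second theorem assume, as in [1], that there are smooth adjoints $B_i=\operatorname{Adj}(\nabla P_i)$, defined by
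$$
\int_M\langle(\nabla_wP_i)h,k\rangle\,\mu=\int_M\langle w,B_i(h,k)\rangle\,\mu .
$$
Put
$$
Z(u)=\sum_i\Big[\Phi_i(V)B_i(u,u)^\perp-\Phi_i'(V)\Big(\int_M\langle P_iu,u\rangle\mu\Big)\kappa\Big]-\langle Pu,u\rangle\kappa-2\,Tf.\langle Pu,\nabla u\rangle^\sharp .
$$
The last term is tangential and the others are normal.

**Theorem B** ([1, §2.3]). *The metric gradients $H$ and $K$, defined by*
$$(\nabla_wG)(h,k)=G(K(h,w),k)=G(w,H(h,k)),$$
*exist. The gradient $H$ is symmetric, and*
$$
H(u,u)=P^{-1}Z(u),\qquad K(h,w)=P^{-1}\big((\nabla_wP)h+(\operatorname{div}w)Ph\big),
$$
*where $\operatorname{div}w=\operatorname{Tr}^g\langle\nabla w,Tf\rangle$ and*
$$
\nabla_wP=\sum_i\Big[\Phi_i(V)\nabla_wP_i-\Phi_i'(V)\Big(\int_M\langle\kappa,w\rangle\mu\Big)P_i\Big].\tag{1}
$$
*A path with velocity $u=\partial_tf$ is a geodesic if and only if $\nabla_tu=\frac12H(u,u)-K(u,u)$, or equivalently*
$$
\nabla_t(Pu\otimes\mu)=\tfrac12Z(u)\otimes\mu.\tag{2}
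$$

The well-posedness assertions in [1] are applications of a theorem quoted from [2], whose proof was later repaired (see [4]). We do not treat them here.

## 2. Previous proofs and what is new

**Distance.** Criterion (c) is due to Michor and Mumford [6, 7]. Criterion (a) is proved in this generality in [2, §7]. For (b), see [8] for plane curves and [3] for hypersurfaces. The method of [1, 2, 3, 6] and of the survey [5] is the simplest I know of in the literature. It has three steps.

1. Bound the $(m+1)$-volume swept out by a path by a constant times $\max_t\sqrt V\cdot\operatorname{Len}$. Under (b) the factor $\max_t\sqrt V$ is absent.
2. Under (a) or (c), control $\max_t V$ by proving that $\sqrt V$ is Lipschitz.
3. Use that all homotopies between two distinct embedded shapes sweep out at least a fixed positive volume.

Step 3 is a topological statement, and it is the step that produces positivity. For plane curves it follows from winding numbers [7]. In general dimension, [1] and [6] use it without proof.

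For (a) and (c), we remove steps 1 and 3 altogether. Once a cutoff function on $N$ is inserted into the computation of step 2, that computation alone proves the theorem. It also gives an explicit lower bound, valid for immersions.

For (b), we keep the Cauchy–Schwarz inequality behind step 1. We replace step 3 by an explicit open set in $\mathbb R^{m+1}$ that every path must cover after composition with a fixed map.

The derivative of a localized volume is familiar from varifold theory [9]. Localization on $M$, which is not reparametrization invariant, appears in Clarke's work on the space of Riemannian metrics [10]. The half-density $(\phi\circ f)\sqrt\mu$ implicit below is a relative of the $q$-map of [11]. The contribution here is the observation that localization on $N$ makes swept volume unnecessary for (a) and (c). The proof for (b) is a local, mod 2 form of the winding number idea of [7].

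**Geodesic equation.** The derivation in [1], and the later variational derivation in [4], both compute the tangential part of the adjoint. They then integrate the variation of $\mu$ by parts and cancel the resulting gradient terms. We omit all three operations by applying invariance to $G$ itself rather than to $P$. This is Noether's classical argument, used to derive the tangential part of the equation.

**Tools.** We use no result of [1]–[11]. Besides calculus, including the inequality $|F(D)|\le\int_D|\det dF|$ for smooth maps, we need one textbook fact, and only for (b).

> **Parity lemma** [12, §4]. If $\gamma_0,\gamma_1:M\to S^m$ are smoothly homotopic and $e$ is a regular value of both, then $\#\gamma_0^{-1}(e)\equiv\#\gamma_1^{-1}(e)\pmod 2$.

We also use the classical first variation of the volume density:
$$
D_h\mu=(\operatorname{div}h)\,\mu,\qquad \operatorname{div}(h^\perp)=-\langle\kappa,h\rangle.\tag{3}
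$$
The first identity follows by differentiating $\sqrt{\det g_{jk}}$, since $D_hg_{jk}=\langle\nabla_jh,\partial_kf\rangle+\langle\partial_jf,\nabla_kh\rangle$. The second follows by differentiating $\langle h^\perp,\partial_kf\rangle=0$ along $M$ and taking the trace.

## 3. Proof of Theorem A

After exchanging $f_0$ and $f_1$ if necessary, choose a point $q\in f_0(M)\setminus f_1(M)$.

### Cases (a) and (c)

Let $\phi:N\to\mathbb R$ be smooth, with $|\phi|\le1$ and $|d\phi|\le1$. Set
$$
W(f)=\int_M(\phi\circ f)^2\,\mu .
$$
By (3) and Cauchy–Schwarz,
$$
|D_hW|=\Big|\int_M\phi\,\big(2\,d\phi(h)+\phi\operatorname{div}h\big)\,\mu\Big|\le\sqrt W\,\big(2\|h\|+\|\operatorname{div}h\|\big).
$$
Since $W$ is reparametrization invariant, adding a tangential field to $h$ does not change $D_hW$.

In case (a), use $|\operatorname{div}h|\le\sqrt m\,|\nabla h|$. In case (c), apply the estimate to $h^\perp$ and use $|\operatorname{div}h^\perp|\le|\kappa||h|$. Either way $|D_hW|\le2\Lambda\sqrt W\,\|h\|_G$, where
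$$
\Lambda=C^{-1}\sqrt{1+m/4}\ \text{ in case (a)},\qquad \Lambda=C^{-1}\sqrt{1+1/(4A)}\ \text{ in case (c)}.
$$
By the same invariance, we may replace $\|h\|_G$ by $\|h\|_*$. So along any path, $|\partial_t\sqrt{W+\varepsilon}|\le\Lambda\|\partial_tf\|_*$ for every $\varepsilon>0$. Integrating and letting $\varepsilon\to0$ gives
$$
\big|\sqrt{W(f_0)}-\sqrt{W(f_1)}\big|\le\Lambda\operatorname{dist}(f_0,f_1).\tag{4}
$$
Take for $\phi$ a bump function that is positive at $q$ and vanishes on $f_1(M)$. Then $W(f_0)>0=W(f_1)$, so the distance is positive. ∎

### Case (b)

Choose coordinates $(x,z)\in\mathbb R^m\times\mathbb R^{n-m}$ on a neighbourhood $U$ of $q$ that misses $f_1(M)$, such that $f_0(M)\cap U=\{z=0\}$. Choose $0\le\phi\in C_c^\infty(U)$ with $\phi(q)>0$. Define
$$
\Psi=\phi\cdot(x,1):N\to\mathbb R^{m+1},\qquad
\Omega=\{\,s\,(\xi,1):(\xi,0)\in U,\ 0<s<\phi(\xi,0)\,\},
$$
where $\Psi$ is extended by zero. Let $L=\sup|d\Psi|$. The set $\Omega\subset\mathbb R^{m+1}$ is open and nonempty. These choices depend only on the two images.

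Given a path $f$ from $f_0$ to $f_1$, let $F=\Psi\circ f:[0,1]\times M\to\mathbb R^{m+1}$, and write $F_t=F(t,\cdot)$. Then $F_1=0$. Also $F_0=0$ outside $f_0^{-1}(U)$, while in the chart $x\circ f_0$ on that set,
$$F_0(x)=\phi(x,0)\,(x,1).$$

*The image of $F$ contains $\Omega$.* Suppose it misses $y=s(\xi,1)\in\Omega$. Then $\gamma_t=(F_t-y)/|F_t-y|$ is a smooth homotopy of maps $M\to S^m$. Put $e=y/|y|$. The map $\gamma_1\equiv-e$ never takes the value $e$. The map $\gamma_0$ takes it precisely where $F_0=\lambda y$ with $\lambda>1$, that is, at the single point $x=\xi$. This point is regular, because there
$$dF_0(v)\equiv\phi(\xi,0)\,(v,0)\pmod{\mathbb Ry},$$
and the right side lies in $\mathbb Ry$ only for $v=0$. This contradicts the parity lemma.

Now compute $\det dF$ with respect to $dt\,\mu$. The tangential part of $\partial_tf$ does not contribute, so $|\det dF|\le L^{m+1}|(\partial_tf)^\perp|$. Therefore
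$$
\frac{|\Omega|}{L^{m+1}}\le\int_0^1\!\!\int_M|(\partial_tf)^\perp|\,\mu\,dt\le\int_0^1\sqrt V\,\|(\partial_tf)^\perp\|\,dt\le\frac{\operatorname{Len}(f)}{C}.
$$
The last step uses (b) and $\|h^\perp\|\le\|h+Tf.X\|$. Hence $\operatorname{dist}(f_0,f_1)\ge C|\Omega|/L^{m+1}>0$. ∎

## 4. Proof of Theorem B

By invariance and (3), $D_wV=D_{w^\perp}V=-\int_M\langle\kappa,w\rangle\mu$. This gives (1). The product rule gives
$$
(\nabla_wG)(h,k)=\int_M\big\langle(\nabla_wP)h+(\operatorname{div}w)Ph,\;k\big\rangle\,\mu,\tag{5}
$$
which is the formula for $K$. We claim that
$$
(\nabla_wG)(u,u)=\int_M\langle Z(u),w\rangle\,\mu.\tag{6}
$$
Both sides are linear in $w$, so it suffices to check two cases.

*If $w$ is normal*, substitute into (5) the formula (1), the definition of $B_i$, and $\operatorname{div}w=-\langle\kappa,w\rangle$. This produces exactly the normal terms of $Z(u)$.

*If $w=Tf.X$ is tangential*, let $\psi_s$ be the flow of $X$. By invariance, $G_{f\circ\psi_s}(u\circ\psi_s,u\circ\psi_s)$ is constant in $s$. Differentiating at $s=0$ gives
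$$
(\nabla_wG)(u,u)=-2\int_M\langle Pu,\nabla_Xu\rangle\,\mu .
$$
This is the tangential term of $Z(u)$ paired with $w$.

This proves (6). Since $\nabla_wG$ is symmetric, $H$ exists and is the polarization of $P^{-1}Z$.

Finally, vary the energy $E=\frac12\int_0^1G(u,u)\,dt$ with fixed endpoints and arbitrary variation field $w=\partial_sf$. Using $\nabla_su=\nabla_tw$, then (6), and integrating by parts in $t$, we get
$$
\partial_sE=\int_0^1\Big[\tfrac12(\nabla_wG)(u,u)+G(u,\nabla_tw)\Big]dt
=\int_0^1\!\!\int_M\Big\langle\tfrac12Z(u)\otimes\mu-\nabla_t(Pu\otimes\mu),\;w\Big\rangle\,dt .
$$
So geodesics are exactly the solutions of (2). By (3),
$$\nabla_t(Pu\otimes\mu)=P\big(\nabla_tu+K(u,u)\big)\otimes\mu,$$
which gives the other form of the equation. ∎

## 5. Complements

These remarks are not needed for the proofs above.

**Horizontal geodesics.** The tangential part of (2) says that $\partial_t\big(\langle Pu,Tf.X\rangle\mu\big)=0$ for every $X\in\mathfrak X(M)$. It therefore holds automatically on horizontal paths, meaning those for which $Pu$ is normal. What remains is the normal part of (2), which is the equation in [1, §2.5].

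**An explicit bound.** Under (a) or (c), any two immersions satisfy
$$
\Lambda^2\operatorname{dist}(f_0,f_1)^2\ \ge\ \int_M\min\big\{1,\ d_N\big(f_0(a),f_1(M)\big)\big\}^2\,\mu_{f_0}(da).
$$
Indeed, a $1$-Lipschitz function on a Riemannian manifold is uniformly within $\varepsilon$ of a smooth $(1+\varepsilon)$-Lipschitz function [13]. Approximate $\min\{1,d_N(\cdot,f_1(M))\}$ in this way, divide by $1+\varepsilon$, apply (4), and let $\varepsilon\to0$.

**A misprint in [1].** The lower bound in (b) is printed there as $CV\|h\|=C\big(V\int_M|h|^2\mu\big)^{1/2}$. The proof in [1] uses the right-hand expression, as we did. The theorem also holds under the other reading, $\|h\|_G\ge CV\|h\|$.

To see this, fix $0<\delta<V(f_0)$ with $\delta L^m\sup|\Psi|\le|\Omega|/2$. Let $\tau$ be the first time at which $V=\delta$, or $\tau=1$ if there is none. The cone $[0,1]\cdot F_\tau(M)$ has measure at most $|\Omega|/2$: in the first case its parametrization has Jacobian at most $L^m\sup|\Psi|$, and in the second case it is $\{0\}$. For $y\in\Omega$ outside this cone, $\gamma_\tau$ omits $e$, so the parity argument puts $y$ in $F([0,\tau]\times M)$. On $[0,\tau]$, condition (b) holds with constant $C\sqrt\delta$. Hence $\operatorname{Len}(f)\ge C\sqrt\delta\,|\Omega|/(2L^{m+1})$.
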